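\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\tcf}{tcf}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\newcommand{\reg}{{\sf Reg}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\cont}{\mathfrak{c}}

\numberwithin{equation}{section}

\begin{document}
\title{Compactness for Pseudopowers at Countable Cofinality}
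\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Eisworth proved that a weakly inaccessible value of $\pp_{\Gamma(\mu,\sigma)}(\mu)$ is attained when $\sigma$ is uncountable. We prove the corresponding compactness theorem for $\sigma=\aleph_0$, together with the cov vs.\ pp equality, under a non-reflection hypothesis on the singular cardinals of one uncountable cofinality. The hypothesis forbids only stationary sets of large pseudopowers nested to every finite depth. In particular, if $\mu$ is a strong limit of countable cofinality and $\pp(\mu)=^+2^\mu$ fails, then for every uncountable regular $\theta<\mu$ such nests occur cofinally below $\mu$, and there is a single cardinal of infinite depth between $\mu$ and $\pp(\mu)$.
\end{abstract}
\keywords{pcf theory, pseudopowers, covering numbers, compactness}
\subjclass[2020]{03E04, 03E55}
\maketitle

\section{Background and Definitions}

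We study the case left out of the compactness theorem in~\cite{compact}, namely ideals that need not be countably complete. The reader should know basic pcf theory as presented in~\cite{AM}. The results we quote are collected at the end of this section.

Let $\sigma\leq\cf(\mu)<\theta\leq\mu$ with $\sigma$ regular. The set $\PP_{\Gamma(\theta,\sigma)}(\mu)$ consists of the cardinals $\tcf(\prod A/J)$, where $A$ is a cofinal subset of $\mu\cap\reg$ of size less than $\theta$ and $J$ is a proper $\sigma$-complete ideal on $A$ containing the bounded sets. Its supremum is $\pp_{\Gamma(\theta,\sigma)}(\mu)$. When $\sigma=\aleph_0$ we write $\PP_{<\theta}(\mu)$ and $\pp_{<\theta}(\mu)$, and we drop the subscript if also $\theta=\cf(\mu)^+$. The covering number $\cov(\gamma,\kappa,\theta,\sigma)$ is the least size of a family $\mathcal P\subseteq[\gamma]^{<\kappa}$ such that each set in $[\gamma]^{<\theta}$ is covered by fewer than $\sigma$ members of $\mathcal P$. Finally, $\pp_{\Gamma(\theta,\sigma)}(\mu)=^+\kappa$ means that equality holds and that the supremum is attained if $\kappa$ is regular.

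For uncountable $\sigma$, Shelah's cov vs.\ pp theorem identifies $\pp_{\Gamma(\theta,\sigma)}(\mu)$ with $\cov(\mu,\mu,\theta,\sigma)$, and Eisworth~\cite{compact} showed that
\begin{equation}
\pp_{\Gamma(\mu,\sigma)}(\mu)=^+\cov(\mu,\mu,\mu,\sigma).
\end{equation}
These proofs, and the recent one in~\cite{partitions}, cover a given set in $\omega$ steps. They therefore say nothing about the following.

\begin{question}
\label{mainq}
Suppose $\mu$ is singular of countable cofinality. Is $\pp(\mu)=^+\cov(\mu,\mu,\aleph_1,2)$?
\end{question}

The equality is the open case of Problem~1.15 in~\cite{666}, and both equality and attainment are asked about at the end of~\cite{compact}. If $\mu$ is a strong limit, the right side is $2^\mu$.

Shelah has obtained the equality in several situations. It holds when $\mu$ is not a fixed point of the aleph function, and for $\mu=\beth_\delta$ for a club of $\delta<\omega_1$. Looking above $\mu$, he showed that failure at a strong limit $\mu$ requires more than $\mu$ fixed points between $\mu$ and $\pp(\mu)$ (see Section~6 of~\cite{guide}, which refers to 5.9 in Chapter~IX of~\cite{cardarith} and 6.4 of~\cite{420}). The result closest to ours looks below $\mu$. In Section~1 of Chapter~IX of~\cite{cardarith} he derives the equality from the assumptions that $\pp(\nu)<\mu$ for all $\nu<\mu$ of countable cofinality, and that $\pp(\nu)=\nu^+$ for all large $\nu<\mu$ of cofinality $\aleph_1$.\footnote{We give this statement as we recall it, for comparison only. No result in this paragraph is used in our proofs.} The idea of using cardinals of uncountable cofinality below $\mu$ is thus his. We will turn it into a reduction that is valid in ZFC and can be iterated.

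To say what is gained, we need a measure of how deeply large pseudopowers are nested. If $\nu$ is singular of uncountable cofinality $\theta$, we put
\begin{equation}
\pi(\nu):=\pp_{\Gamma(\theta^+,\theta)}(\nu)
\end{equation}
and call the interval $(\nu,\pi(\nu)]$ the \emph{block} of $\nu$.

\begin{definition}
Let $\theta$ be an uncountable regular cardinal. A class $Z$ of ordinals of cofinality $\theta$ \emph{reflects at} $s$ if $\cf(s)>\theta$ and $Z\cap s$ is stationary in $s$.
\begin{enumerate}
\item $\Delta^\theta_0$ is the class of singular cardinals of cofinality $\theta$.
\item $\Delta^\theta_{n+1}$ is the class of $\nu\in\Delta^\theta_0$ such that $\Delta^\theta_n$ reflects at some point of the block of $\nu$.
\item A cardinal $\nu$ is \emph{deep} if it lies in $\Delta_n^{\cf(\nu)}$ for every $n<\omega$.
\item A singular cardinal $\mu$ is \emph{$\theta$-shallow} if, for some $n<\omega$, the set of $s<\mu$ at which $\Delta^\theta_n$ reflects is bounded in $\mu$.
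\end{enumerate}
\end{definition}

The class $\Delta_0^\theta$ reflects exactly at the limit cardinals of cofinality greater than $\theta$. So $\nu\in\Delta^\theta_1$ if and only if $\pi(\nu)\geq\nu^{+\theta^+}$. Shelah's second assumption makes $\Delta_1^{\aleph_1}\cap\mu$ bounded in $\mu$. Shallowness is much weaker. Already for $n=1$ it allows $\pp(\nu)>\nu^+$ at every singular $\nu$, and it allows arbitrarily long blocks on a set that does not reflect. For $n=2$ it allows long blocks on stationary sets, and so on.

\begin{definition}
Let $\theta$ be an uncountable regular cardinal. A cardinal $\lambda>\theta$ is \emph{$\theta$-closed} if $\max\pcf(A)<\lambda$ for every non-empty set $A$ of regular cardinals with $|A|<\theta<\min(A)$ and $\sup(A)<\lambda$.
\end{definition}

Strong limit cardinals are $\theta$-closed for every smaller $\theta$, and Shelah's first assumption makes $\mu$ $\aleph_1$-closed. Our results are as follows, with $\theta$ uncountable and regular.
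\begin{itemize}
\item If $\cf(\mu)<\theta<\mu$ and $\mu$ is $\theta$-closed and $\theta$-shallow, then $\pp_{<\theta}(\mu)=^+\cov(\mu,\mu,\theta,2)$ (Theorem~\ref{compactness}). There is no assumption on cardinal exponentiation, and none on the cardinals above $\mu$.
\item If all singular cardinals in $(\theta,\gamma]$ of cofinality less than $\theta$ are $\theta$-shallow, then $\cf([\gamma]^{<\theta},\subseteq)$ is computed by pseudopowers (Corollary~\ref{global}).
\item If $\mu$ is a strong limit of countable cofinality, then $\pp(\mu)=^+2^\mu$ as soon as there is one $\theta<\mu$ such that either $\mu$ is $\theta$-shallow or no cardinal of cofinality $\theta$ between $\mu$ and $\pp(\mu)$ is deep (Theorem~\ref{strong}).
\end{itemize}
We have not been able to remove these hypotheses, so Question~\ref{mainq} remains open in general. The last section explains where the argument stops.

We now list the results we quote. Throughout, $\chi$ is a sufficiently large regular cardinal, and models are elementary submodels of $(H(\chi),\in,<_\chi)$, where $<_\chi$ is a well-ordering. For a model $N$ we write $\Ch_N(s)=\sup(N\cap s)$. If $\rho$ is uncountable and regular, we call $N$ \emph{$\rho$-presentable} when it is the union of an increasing continuous chain $\langle N_i:i<\rho\rangle$ of models of size $\rho$ with $\rho+1\subseteq N_0$ and $N_i\in N_{i+1}$.

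\begin{fact}[\cite{AM}]
\label{basic}
Let $A$ be a non-empty progressive set of regular cardinals. Then $|\pcf(A)|\leq 2^{|A|}$, and $\max\pcf(A)$ is the cofinality of $\prod A$ under pointwise domination. If $B\subseteq\pcf(A)$ is progressive, then $\pcf(B)\subseteq\pcf(A)$.
\end{fact}

\begin{fact}[Shelah; see Section 5 of \cite{AM}]
\label{char}
Let $A$ be a non-empty set of regular cardinals and let $\rho$ be uncountable and regular with $|A|<\rho<\min(A)$. There are functions $f^a_\alpha\in\prod A$, for $a\in\pcf(A)$ and $\alpha<a$, with the following property. For every $\rho$-presentable $N$ with $A\in N$ there is a finite $E\subseteq\pcf(A)\cap N$ such that
\begin{equation}
\Ch_N\restr A=\max\{f^a_{\Ch_N(a)}:a\in E\}.
\end{equation}
In particular, there are at most $\max\pcf(A)$ functions of the form $\Ch_N\restr A$ with $N$ as above.
\end{fact}

\begin{fact}[Chapter II of \cite{cardarith}; see also \cite{compact}]
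\label{ppfacts}
Let $\theta$ be uncountable and regular.
\begin{enumerate}
\item If $\cf(\mu)<\theta<\mu$, then $\PP_{<\theta}(\mu)$ is an interval of regular cardinals with least element $\mu^+$, and $\pp_{<\theta}(\mu)\leq\cov(\mu,\mu,\theta,2)$.
\item If $\nu$ is singular of cofinality $\theta$, then $\nu<\pi(\nu)=\cov(\nu,\nu,\theta^+,\theta)$.
\end{enumerate}
\end{fact}

\section{On characteristic functions}

Until the end of Section~\ref{mainsection}, we fix uncountable regular cardinals $\theta<\lambda$ such that \emph{$\lambda$ is $\theta$-closed}. A set is \emph{small} if it has size less than $\theta$, and \emph{presentable} means $\theta$-presentable. We omit the superscript from $\Delta^\theta_n$.

For each limit ordinal $s<\lambda$, let $c_s:\cf(s)\to s$ be the $<_\chi$-least increasing continuous cofinal map. If $s=t+1$, we put $\cf(s)=1$ and $c_s(0)=t$. For $x<s$, let $e(s,x)$ be the least $\xi$ with $c_s(\xi)\geq x$.

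\begin{lemma}
\label{few}
Let $S\subseteq\lambda$ be a small set of ordinals of cofinality greater than $\theta$. Then
\begin{equation}
\mathcal H(S):=\{\Ch_N\restr S: N\text{ is presentable and }S\in N\}
\end{equation}
has size less than $\lambda$.
\end{lemma}
\begin{proof}
We may assume $S\neq\emptyset$. Let $A=\{\cf(s):s\in S\}$. If $N$ is presentable and $S\in N$, then $A\in N$ and $S\subseteq N$. By continuity, $\Ch_N(s)=c_s(\Ch_N(\cf(s)))$ for $s\in S$. So $|\mathcal H(S)|\leq\max\pcf(A)<\lambda$ by Fact~\ref{char}.
\end{proof}

The next operation will be used twice. For a small $Q\subseteq\lambda$, let $Q^*=\{s\in Q:\cf(s)>\theta\}$. Given $i<\theta$ and $h\in\prod Q^*$, define the small set
\begin{equation}
Q[i,h]:=Q\cup\ran(h)\cup\{c_s(\xi): s\in Q\setminus Q^*,\ s>0,\ \xi<\min(i,\cf(s))\}.
\end{equation}

The following proposition is a version of weak covering results of Shelah (Section~2 of~\cite{410} and Claim~1.2 of~\cite{430}). We include a proof because we need the bound to be strict when $\lambda$ is weakly inaccessible.

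\begin{proposition}
\label{meeting}
For each $\gamma<\lambda$ there is a family $\mathcal Q$ of fewer than $\lambda$ small sets such that
\begin{enumerate}
\item every small subset of $\gamma$ is covered by countably many members of $\mathcal Q$, and
\item for every $y:\theta\to\gamma$ there is a $Q\in\mathcal Q$ with $y(i)\in Q$ for infinitely many $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal Q$ be the least family that contains $\{\gamma\}$ and, along with $Q$, contains $Q[i,h]$ for all $i<\theta$ and $h\in\mathcal H(Q^*)$. Lemma~\ref{few} and the regularity of $\lambda$ give $|\mathcal Q|<\lambda$.

Fix $Y\subseteq\gamma$ of size at most $\theta$. By recursion on $n<\omega$ we define $\subseteq$-increasing sequences $\langle Q_{n,i}:i<\theta\rangle$ in $\mathcal Q$. Start with $Q_{0,i}=\{\gamma\}$. Given the $n$th sequence, choose a presentable $N$ having both it and $Y$ as elements, and set
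\begin{equation}
Q_{n+1,i}:=Q_{n,i}[i,\Ch_N\restr Q_{n,i}^*].
\end{equation}
Each $Q_{n,i}$ is in $N$, so $Q_{n+1,i}\in\mathcal Q$. The new sequence is increasing because the same $N$ is used for all $i$.

Let $Q_n=\bigcup_{i<\theta}Q_{n,i}$. Suppose $y\in Y$ and $s=\min(Q_n\setminus y)$ is greater than $y$. If $\cf(s)\leq\theta$, then $c_s(e(s,y))\in Q_{n+1}$. If $\cf(s)>\theta$, then $\Ch_N(s)\in Q_{n+1}$, and $y\leq\Ch_N(s)<s$ since $Y\subseteq N$. In both cases $\min(Q_{n+1}\setminus y)<s$. This cannot happen for every $n$, so
\begin{equation}
Y\subseteq\bigcup_{n<\omega}Q_n.
\end{equation}
Every small subset of $Q_n$ is contained in a single $Q_{n,i}$, which gives (1). For (2), take $Y=\ran(y)$. As $\theta$ is uncountable, some $Q_n$ contains $y(i)$ for infinitely many $i$, and any countably many of these values lie in one $Q_{n,i}$.
\end{proof}

\section{On tame sets}

In this section and the next, $R$ denotes a bounded subset of $\lambda$ consisting of regular cardinals greater than $\theta$. We say that $F\in\prod R$ \emph{dominates} a partial function $g$ on $R$ if $g(\tau)<F(\tau)$ for every $\tau\in\dom(g)$.

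\begin{definition}
$R$ is \emph{tame} if there is an $\mathcal F\subseteq\prod R$ of size less than $\lambda$ such that, for every small $D\subseteq R$, each $g\in\prod D$ is dominated by a member of $\mathcal F$.
\end{definition}

In the notation of~\cite{compact} this says $\cf^{\aleph_0}_{<\theta}(\prod R)<\lambda$, but our sets are usually not progressive. Small sets are tame because $\lambda$ is $\theta$-closed. Subsets and finite unions of tame sets are tame. Also, $R$ is tame if it has a family of fewer than $\lambda$ tame subsets such that every small subset of $R$ is contained in one of them.

Tameness yields coverings by single sets, and it does so for several intervals at once. The descent in the proof plays the role of the usual Skolem hull argument (compare 2.6 of~\cite{410} and Section~2 of~\cite{partitions}).

\begin{proposition}
\label{cover}
Let $J$ be small, and let $\theta\leq\nu_j<\pi_j<\lambda$ be cardinals for $j\in J$. Suppose
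\begin{equation}
R=\bigcup_{j\in J}(\nu_j,\pi_j]\cap\reg
\end{equation}
is tame. Then there is a family $\mathcal Y$ of fewer than $\lambda$ sequences $\langle Y_j:j\in J\rangle$, with $|Y_j|\leq\nu_j$, such that for every small $X\subseteq\lambda$ some member of $\mathcal Y$ satisfies $X\cap\pi_j\subseteq Y_j$ for all $j\in J$.
\end{proposition}
\begin{proof}
Let $\{F_\alpha:\alpha<\gamma\}$ witness tameness, with $\gamma<\lambda$, and take $\mathcal Q$ from Proposition~\ref{meeting}. For $Q\in\mathcal Q$ and $j\in J$, let $Y^Q_j$ be the least set containing $\pi_j$ such that for each of its non-zero elements $s$:
\begin{itemize}
\item if $\cf(s)\leq\nu_j$, then $\ran(c_s)\subseteq Y^Q_j$, and
\item if $\cf(s)>\nu_j$, then $c_s(F_\alpha(\cf(s)))\in Y^Q_j$ for all $\alpha\in Q\cap\gamma$.
\end{itemize}
The second clause makes sense because $s\leq\pi_j$, so that $\cf(s)\in R$. Clearly $|Y^Q_j|\leq\nu_j$. Let $\mathcal Y=\{\langle Y^Q_j:j\in J\rangle:Q\in\mathcal Q\}$.

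Fix a small $X$. We define small sets $B_\epsilon$ and ordinals $\alpha_\epsilon<\gamma$ by recursion on $\epsilon<\theta$. Let $B_\epsilon$ be the least set containing every $\pi_j$ and closed under the maps
\begin{itemize}
\item $s\mapsto c_s(e(s,x))$, for $x\in X\cap s$, and
\item $s\mapsto c_s(F_{\alpha_\zeta}(\cf(s)))$, for $\zeta<\epsilon$, whenever $\cf(s)\in R$.
\end{itemize}
The sets $B_\epsilon$ increase with $\epsilon$. Since $B_\epsilon$ and $X$ are small, tameness lets us choose $\alpha_\epsilon$ so that
\begin{equation}
\label{bound}
e(s,x)<F_{\alpha_\epsilon}(\cf(s))\quad\text{whenever }s\in B_\epsilon,\ \cf(s)\in R,\text{ and }x\in X\cap s.
\end{equation}
By Proposition~\ref{meeting}(2) there are $Q\in\mathcal Q$ and $\epsilon_0<\epsilon_1<\cdots$ with $\alpha_{\epsilon_m}\in Q$ for all $m<\omega$.

Let $j\in J$ and $x\in X\cap\pi_j$. Put $s_0=\pi_j$. If $s_m\in Y^Q_j\cap B_{\epsilon_m}$ is greater than $x$, put
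\begin{equation}
s_{m+1}=
\begin{cases}
c_{s_m}(e(s_m,x)) &\text{if }\cf(s_m)\leq\nu_j,\\
c_{s_m}(F_{\alpha_{\epsilon_m}}(\cf(s_m))) &\text{otherwise.}
\end{cases}
\end{equation}
Then $s_{m+1}\in Y^Q_j\cap B_{\epsilon_{m+1}}$, and $x\leq s_{m+1}<s_m$ by~(\ref{bound}). The descent must reach $x$, and so $x\in Y^Q_j$.
\end{proof}

Next we show that a failure of tameness accumulates at a small set of points. By a limit point of $R$ we mean an $s>0$ with $s=\sup(R\cap s)$. If $S$ is a set of ordinals and $h\in\prod S$, we write
\begin{equation}
R_h:=R\cap\bigcup_{s\in S}(h(s),s).
\end{equation}

\begin{lemma}
\label{accumulate}
If $R$ is not tame, then there is a small set $S$ of limit points of $R$, each of cofinality greater than $\theta$, such that $R_h$ is not tame for any $h\in\prod S$.
\end{lemma}
\begin{proof}
Suppose there is no such $S$. Then for every small $S\subseteq\lambda$ consisting of ordinals of cofinality greater than $\theta$, there is an $h\in\prod S$ with $R_h$ tame. (If $s$ is not a limit point of $R$, choose $h(s)$ so that $(h(s),s)$ misses $R$.)

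Fix $\gamma<\lambda$ with $R\subseteq\gamma$. Define an increasing continuous sequence $\langle B_i:i<\theta\rangle$ of small sets by
\begin{equation}
B_0=\{\gamma\},\qquad B_{i+1}=B_i[i,h_i],
\end{equation}
where $h_i\in\prod B_i^*$ is chosen with $R_{h_i}$ tame. Let $B$ be its union.

Consider $\tau\in R\setminus B$ and $s=\min(B\setminus\tau)$. Then $\tau<s$ and $B\cap s\subseteq\tau$. It follows that $\cf(s)>\theta$, for otherwise $B$ would contain $\ran(c_s)$ and hence meet $[\tau,s)$. Whenever $s\in B_i$, we have $h_i(s)\in B\cap s$, so $h_i(s)<\tau<s$ and $\tau\in R_{h_i}$.

Thus every small subset of $R$ is contained in one of the tame sets $(R\cap B_i)\cup R_{h_i}$. There are only $\theta<\lambda$ of these, so $R$ is tame.
\end{proof}

\section{On the blocks $(\nu,\pi(\nu)]$}

We now reduce the tameness of $R$ to that of small unions of blocks. For $\nu\in\Delta_0\cap\lambda$, use Fact~\ref{ppfacts}(2) to fix sets $P^\nu_\alpha\in[\nu]^{<\nu}$, for $\alpha<\pi(\nu)$, such that every subset of $\nu$ of size at most $\theta$ is covered by fewer than $\theta$ of them.

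\begin{lemma}
\label{filtration}
Let $\nu\in\Delta_0\cap\lambda$, and let $Y$ be a set of size at most $\nu$. There are sets $U^\nu_i(Y)\subseteq\nu$, for $i<\theta$, with $|U^\nu_i(Y)|\leq|c_\nu(i)|+\aleph_0$, such that for every small $I\subseteq Y\cap\pi(\nu)$ the set $\bigcup_{\alpha\in I}P^\nu_\alpha$ is contained in some $U^\nu_i(Y)$.
\end{lemma}
\begin{proof}
Fix $a:\nu\to\pi(\nu)$ whose range includes $Y\cap\pi(\nu)$, and let
\begin{equation}
U^\nu_i(Y):=\bigcup\{P^\nu_{a(\xi)}:\xi<c_\nu(i)\text{ and }|P^\nu_{a(\xi)}|\leq c_\nu(i)\}.
\end{equation}
These sets increase with $i$, and each $P^\nu_{a(\xi)}$ is contained in one of them. The conclusion follows since $|I|<\theta$.
\end{proof}

For $W\subseteq\Delta_0$, let
\begin{equation}
\mathrm{Bl}(W):=\bigcup_{\nu\in W}(\nu,\pi(\nu)]\cap\reg.
\end{equation}

\begin{lemma}
\label{transfer}
Let $W\subseteq\Delta_0$ be small, with $\pi(\nu)<\lambda$ for all $\nu\in W$, and suppose $\mathrm{Bl}(W)$ is tame. For any $R$ there is a family $\mathcal F_W\subseteq\prod R$ of size less than $\lambda$ with the following property. For every $X\subseteq\lambda$ of size at most $\theta$, there are $F\in\mathcal F_W$ and ordinals $\beta_\nu<\nu$, for $\nu\in W$, such that
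\begin{equation}
\label{tail}
\sup(X\cap\tau)<F(\tau)\quad\text{for all }\nu\in W\text{ and }\tau\in R\cap(\beta_\nu,\nu).
\end{equation}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{cover} to the pairs $(\nu,\pi(\nu))$ for $\nu\in W$, obtaining $\mathcal Y$. For $\bar Y=\langle Y_\nu:\nu\in W\rangle\in\mathcal Y$ and $\tau\in R$, set
\begin{equation}
F_{\bar Y}(\tau):=\sup\Bigl(\tau\cap\bigcup\{U^\nu_i(Y_\nu):\nu\in W,\ i<\theta,\ c_\nu(i)<\tau\}\Bigr)+1.
\end{equation}
The union has at most $\theta$ terms, each of size less than the regular cardinal $\tau>\theta$. So $F_{\bar Y}\in\prod R$. Let $\mathcal F_W=\{F_{\bar Y}:\bar Y\in\mathcal Y\}$.

Given $X$, choose for each $\nu\in W$ a small $I_\nu\subseteq\pi(\nu)$ with $X\cap\nu\subseteq\bigcup_{\alpha\in I_\nu}P^\nu_\alpha$. The union of the $I_\nu$ is small, so some $\bar Y\in\mathcal Y$ has $I_\nu\subseteq Y_\nu$ for all $\nu\in W$. By Lemma~\ref{filtration} there are $i_\nu<\theta$ with $X\cap\nu\subseteq U^\nu_{i_\nu}(Y_\nu)$. Then $F=F_{\bar Y}$ and $\beta_\nu=c_\nu(i_\nu)$ satisfy~(\ref{tail}).
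\end{proof}

The following localization theorem is our main tool. It places no restriction on the length of the blocks, other than that they end below $\lambda$.

\begin{theorem}
\label{localize}
Let $E\subseteq\Delta_0$, with $\pi(\nu)<\lambda$ for all $\nu\in E$. Suppose that
\begin{enumerate}
\item every limit point $s$ of $R$ with $\cf(s)>\theta$ has a club $C_s\subseteq s$ whose points of cofinality $\theta$ all lie in $E$, and
\item $\mathrm{Bl}(W)$ is tame for every small $W\subseteq E$.
\end{enumerate}
Then $R$ is tame.
\end{theorem}
\begin{proof}
Suppose not, and take $S$ as in Lemma~\ref{accumulate}. Define
\begin{equation}
\mathcal F:=\bigcup\{\mathcal F_{\ran(r)}:r\in\mathcal H(S)\text{ and }\ran(r)\subseteq E\},
\end{equation}
using the families from Lemma~\ref{transfer}. By Lemma~\ref{few}, $|\mathcal F|<\lambda$. For each $h\in\prod S$ the set $R_h$ is not tame, so we can choose a small $D_h\subseteq R_h$ and a function $g_h\in\prod D_h$ that no member of $\mathcal F$ dominates.

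Let $N=\bigcup_{i<\theta}N_i$ be presentable, with $S$, $\langle C_s:s\in S\rangle$, and the map $h\mapsto g_h$ all in $N_0$. Put
\begin{equation}
h_i:=\Ch_{N_i}\restr S\qquad\text{and}\qquad r:=\Ch_N\restr S.
\end{equation}
The members of $S$ have cofinality greater than $\theta$, so $h_i\in\prod S$. Moreover $h_i$ and $g_{h_i}$ are in $N_{i+1}$. For each $s\in S$, the sequence $\langle h_i(s):i<\theta\rangle$ is therefore strictly increasing with limit $r(s)<s$, and $\cf(r(s))=\theta$. By elementarity $C_s$ is unbounded in $r(s)$, so $r(s)\in C_s$ and hence $r(s)\in E$. Thus $W:=\ran(r)$ is one of the sets used to define $\mathcal F$.

Apply Lemma~\ref{transfer} to $W$ and
\begin{equation}
X:=\bigcup_{i<\theta}\ran(g_{h_i}),
\end{equation}
obtaining $F\in\mathcal F_W\subseteq\mathcal F$ and $\langle\beta_\nu:\nu\in W\rangle$. Since $S$ is small, there is an $i<\theta$ with $\beta_{r(s)}<h_i(s)$ for all $s\in S$.

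Let $\tau\in D_{h_i}$, and pick $s\in S$ with $h_i(s)<\tau<s$. The set $D_{h_i}$ is a small element of $N$, so $\tau\in N$ and $\tau<r(s)$. Hence $\tau\in R\cap(\beta_{r(s)},r(s))$, and~(\ref{tail}) gives
\begin{equation}
g_{h_i}(\tau)\leq\sup(X\cap\tau)<F(\tau).
\end{equation}
So $F$ dominates $g_{h_i}$, contrary to the choice of that function.
\end{proof}

\section{Main Theorem}
\label{mainsection}

Each use of Theorem~\ref{localize} removes one level of nesting, and this gives our covering theorem. We restate the standing assumptions, as the theorem will be applied with varying $\theta$ and $\lambda$.

\begin{theorem}
\label{main}
Let $\theta$ and $\lambda$ be uncountable regular cardinals with $\lambda$ $\theta$-closed, and let $\mu$ be a cardinal with
\begin{equation}
\cf(\mu)<\theta<\mu<\lambda.
\end{equation}
If $\mu$ is $\theta$-shallow, then $\cov(\mu,\mu,\theta,2)<\lambda$.
\end{theorem}
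\begin{proof}
Let $n$ be least such that the set of $s<\mu$ at which $\Delta_n$ reflects is bounded in $\mu$.

\begin{claim}
Let $m\leq n$ and $R\subseteq(\theta,\mu)\cap\reg$. If $\Delta_m$ reflects at no limit point of $R$, then $R$ is tame.
\end{claim}
\begin{proof}
We use induction on $m$. A limit point of $R$ of cofinality greater than $\theta$ is a limit cardinal below $\mu$, and $\Delta_0$ reflects there. So if $m=0$, then $R$ has no such limit points, and Theorem~\ref{localize} applies with $E=\emptyset$.

Assume the claim for some $m<n$, and suppose $\Delta_{m+1}$ reflects at no limit point of $R$. We apply Theorem~\ref{localize} with
\begin{equation}
E:=(\Delta_0\setminus\Delta_{m+1})\cap\mu.
\end{equation}
If $\nu\in E$, then $\Delta_m$ does not reflect anywhere in the block of $\nu$. By the minimality of $n$ it does reflect at some point of $(\nu,\mu)$, and so $\pi(\nu)<\mu$.

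For condition (1), let $s$ be a limit point of $R$ with $\cf(s)>\theta$. Take for $C_s$ a club in $s$ that consists of limit cardinals greater than $\theta$ and is disjoint from $\Delta_{m+1}$.

For condition (2), let $W\subseteq E$ be small, so that $\mathrm{Bl}(W)\subseteq(\theta,\mu)$. Suppose $s$ is a limit point of $\mathrm{Bl}(W)$ with $\cf(s)>\theta$. Since $|W|<\cf(s)$, the block of a single $\nu\in W$ is unbounded in $s$. Then $s\in(\nu,\pi(\nu)]$, and so $\Delta_m$ does not reflect at $s$. By the induction hypothesis, $\mathrm{Bl}(W)$ is tame.
\end{proof}

Choose a cardinal $\eta\in[\theta,\mu)$ such that $\Delta_n$ reflects at no point of $(\eta,\mu)$. It does not reflect at $\mu$ either, as $\cf(\mu)<\theta$. By the claim, $(\eta,\mu]\cap\reg$ is tame. Proposition~\ref{cover}, applied to the single pair $(\eta,\mu)$, gives
\begin{equation}
\cov(\mu,\mu,\theta,2)\leq\cov(\mu,\eta^+,\theta,2)<\lambda.\qedhere
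\end{equation}
\end{proof}

\section{Conclusions}

To get compactness from Theorem~\ref{main}, we take $\lambda$ to be the first regular cardinal that is not represented. In this section $\theta$ always denotes an uncountable regular cardinal. For a cardinal $\gamma>\theta$, let $\Sigma_\theta(\gamma)$ be the set of cardinals in $(\theta,\gamma]$ of cofinality less than $\theta$. Let $\lambda_\theta(\gamma)$ be the least regular cardinal that is greater than $\gamma$ and greater than every member of $\PP_{<\theta}(\mu)$ for every $\mu\in\Sigma_\theta(\gamma)$.

\begin{lemma}
\label{closed}
$\lambda_\theta(\gamma)$ is $\theta$-closed.
\end{lemma}
\begin{proof}
Let $\lambda=\lambda_\theta(\gamma)$, and let $A\subseteq(\theta,\lambda)\cap\reg$ be non-empty of size less than $\theta$. By Fact~\ref{ppfacts}(1), each member of $A$ above $\gamma$ lies in $\PP_{<\theta}(\mu)$ for some $\mu\in\Sigma_\theta(\gamma)$. So there is a $D\subseteq(\theta,\gamma]\cap\reg$ of size less than $\theta$ with $A\subseteq\pcf(D)$. By Fact~\ref{basic}, $\max\pcf(A)=\cf(\prod D/U)$ for some ultrafilter $U$ on $D$.

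If $U$ is principal, this cardinal is at most $\gamma$. Otherwise let $\mu$ be least with $D\cap\mu\in U$. Then $\mu\in\Sigma_\theta(\gamma)$ and $\cf(\prod D/U)\in\PP_{<\theta}(\mu)$. Either way $\max\pcf(A)<\lambda$.
\end{proof}

\begin{theorem}
\label{compactness}
Suppose $\cf(\mu)<\theta<\mu$, and $\mu$ is $\theta$-closed and $\theta$-shallow. Then
\begin{equation}
\pp_{<\theta}(\mu)=^+\cov(\mu,\mu,\theta,2).
\end{equation}
In particular, if $\pp_{<\theta}(\mu)$ is weakly inaccessible, then it belongs to $\PP_{<\theta}(\mu)$.
\end{theorem}
\begin{proof}
Since $\mu$ is $\theta$-closed, $\PP_{<\theta}(\mu')\subseteq\mu$ for all $\mu'<\mu$ in $\Sigma_\theta(\mu)$. Thus $\lambda=\lambda_\theta(\mu)$ is the least regular cardinal above all members of $\PP_{<\theta}(\mu)$. By Fact~\ref{ppfacts}(1), Lemma~\ref{closed}, and Theorem~\ref{main},
\begin{equation}
\label{sandwich}
\pp_{<\theta}(\mu)\leq\cov(\mu,\mu,\theta,2)<\lambda.
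\end{equation}
As $\lambda\leq\pp_{<\theta}(\mu)^+$, the first two cardinals are equal. If their common value were regular and not in $\PP_{<\theta}(\mu)$, it would be $\lambda$, contradicting~(\ref{sandwich}).
\end{proof}

The case $\theta=\aleph_1$ answers Question~\ref{mainq} for a large class of cardinals.

\begin{corollary}
Let $\mu$ be singular of countable cofinality, with $\pp(\nu)<\mu$ for all singular $\nu<\mu$ of countable cofinality. If $\mu$ is $\aleph_1$-shallow, then $\pp(\mu)=^+\cov(\mu,\mu,\aleph_1,2)$. This holds, for example, if the set
\begin{equation}
\{\nu<\mu:\nu\text{ is singular, }\cf(\nu)=\aleph_1,\text{ and }\pp(\nu)\geq\nu^{+\omega_2}\}
\end{equation}
reflects only boundedly often below $\mu$.
\end{corollary}

There is also a global version in which no closure is assumed. It rests on a standard observation.

\begin{lemma}
\label{least}
Let $\theta\leq\nu<\gamma<\lambda$ be cardinals with $\lambda$ regular. If $\cov(\gamma,\nu^+,\theta,2)\geq\lambda$, then there is a cardinal $\mu\in(\nu,\gamma]$ with $\cf(\mu)<\theta$ and $\cov(\mu,\mu,\theta,2)\geq\lambda$.
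\end{lemma}
\begin{proof}
Let $\mu>\nu$ be least with $\cov(\mu,\nu^+,\theta,2)\geq\lambda$. Suppose $\cf(\mu)\geq\theta$ or $\cov(\mu,\mu,\theta,2)<\lambda$. In either case there is a family $\mathcal P\subseteq[\mu]^{<\mu}$ of size less than $\lambda$ such that each set in $[\mu]^{<\theta}$ is contained in a member of $\mathcal P$. By minimality, for each $P\in\mathcal P$ there are fewer than $\lambda$ sets of size at most $\nu$ that do the same for $[P]^{<\theta}$. Collecting them gives $\cov(\mu,\nu^+,\theta,2)<\lambda$, a contradiction.
\end{proof}

\begin{corollary}
\label{global}
Let $\gamma>\theta$ be a cardinal, and suppose every member of $\Sigma_\theta(\gamma)$ is $\theta$-shallow. Then
\begin{equation}
\cf([\gamma]^{<\theta},\subseteq)=\gamma+\sup\{\pp_{<\theta}(\mu):\mu\in\Sigma_\theta(\gamma)\}.
\end{equation}
If this cardinal is regular and greater than $\gamma$, it lies in $\PP_{<\theta}(\mu)$ for some $\mu\in\Sigma_\theta(\gamma)$.
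\end{corollary}
\begin{proof}
Let $\kappa$ be the right side and $\lambda=\lambda_\theta(\gamma)$, so that $\lambda\leq\kappa^+$. By Lemma~\ref{closed}, Theorem~\ref{main}, and Lemma~\ref{least}, we have $\cov(\gamma,\theta^+,\theta,2)<\lambda$. Since $\cf([\theta]^{<\theta},\subseteq)=\theta$, Fact~\ref{ppfacts}(1) now gives
\begin{equation}
\kappa\leq\cf([\gamma]^{<\theta},\subseteq)<\lambda.
\end{equation}
Both assertions follow as in Theorem~\ref{compactness}.
\end{proof}

We turn to strong limit cardinals, where we are free to choose $\theta$. The reason is the following known fact (see Section~1 of Chapter~VIII of~\cite{cardarith}), whose short proof we include.

\begin{lemma}
\label{width}
If $\mu$ is a strong limit of countable cofinality and $\theta<\mu$, then $\PP_{<\theta}(\mu)=\PP(\mu)$.
\end{lemma}
\begin{proof}
Let $\tau\in\PP_{<\theta}(\mu)$ be witnessed by a set $D$, and let $\rho=(2^{|D|})^+$. We may assume $\rho<\min(D)$. Write $D=\bigcup_{k<\omega}D_k$ with each $D_k$ non-empty and bounded in $\mu$. Then $K=\bigcup_k\pcf(D_k)$ is a subset of $\mu$ of size at most $2^{|D|}$.

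The functions $\Ch_N\restr D$, for $\rho$-presentable $N$ containing $\langle D_k:k<\omega\rangle$, are cofinal in $\prod D$. So there are at least $\tau$ of them. By Fact~\ref{char}, each is determined by a sequence $\langle E_k:k<\omega\rangle$ of finite subsets of $K$ together with $\Ch_N\restr E$, where $E=\bigcup_kE_k$. There are at most $2^{|D|}<\rho$ such sequences, so they all belong to $N$. For a fixed sequence, Fact~\ref{char} leaves at most $\max\pcf(E)$ possibilities for $\Ch_N\restr E$.

As $\tau>\rho$ is regular, some countable $E\subseteq K$ has $\max\pcf(E)\geq\tau>\mu$. An ultrafilter witnessing this contains no bounded subset of the strong limit $\mu$, so $\max\pcf(E)\in\PP(\mu)$. By Fact~\ref{ppfacts}(1), $\tau\in\PP(\mu)$. The other inclusion is trivial.
\end{proof}

The next lemma passes a failure of covering to larger cardinals. It is our version of the mechanism behind Shelah's results on fixed points above $\mu$, and we do not claim it as new. We write $\cont=2^{\aleph_0}$.

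\begin{lemma}
\label{stepup}
Let $\lambda>2^{\cont}$ be regular and $\aleph_1$-closed, and let $\nu\in(\cont,\lambda)$ be a cardinal of countable cofinality. If $\cov(\gamma,\nu^+,\cont^+,2)<\lambda$ for all cardinals $\gamma\in(\nu,\lambda)$, then $\cov(\nu,\nu,\aleph_1,2)<\lambda$.
\end{lemma}
\begin{proof}
Fix an increasing sequence $\langle\nu_k:k<\omega\rangle$ of uncountable cardinals with limit $\nu$, and let $I=\omega\times\omega$. A \emph{slalom} is a function $Y$ on $I$ such that $Y(k,l)$ is a subset of $\nu$ of size at most $\nu_k$.

Let $U$ be an ultrafilter on $I$ containing none of the sets $k\times\omega$. A slalom $Y$ \emph{captures} $x:I\to\nu$ if $\{i:x(i)\in Y(i)\}\in U$. Call $w:I\to\nu+1$ \emph{good} if there is a family of fewer than $\lambda$ slaloms such that every $x<_Uw$ is captured by one of them. Otherwise call $w$ \emph{bad}.

\begin{claim}
There are no bad functions.
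\end{claim}
\begin{proof}
Suppose there are some. We first show that there is a $\leq_U$-least one. By the Erd\H{o}s--Rado theorem there is no $<_U$-decreasing sequence of length $\cont^+$. So there is a set $\mathcal B$ of at most $\cont$ bad functions such that each bad function is $\geq_U$ a member of $\mathcal B$. Let $V$ consist of $\nu$ and all values taken by members of $\mathcal B$. There are at most $\cont$ functions from $I$ to $V$, so a single family $\mathcal Y_0$ of fewer than $\lambda$ slaloms witnesses the goodness of all the good ones among them.

Any set $\mathcal Z$ of at most $\nu$ slaloms has a bound in the following sense. Write $\mathcal Z$ as an increasing union of sets $\mathcal Z_k$ with $|\mathcal Z_k|\leq\nu_k$. Then $Y(k,l)=\bigcup\{Z(k,l):Z\in\mathcal Z_k\}$ defines a slalom that captures everything captured by a member of $\mathcal Z$. By the covering hypothesis, there is therefore a family $\mathcal Y$ of fewer than $\lambda$ slaloms that contains such a bound for every subset of $\mathcal Y_0$ of size at most $\cont$.

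For each $w\in\mathcal B$ choose $x_w:I\to\nu$ with $x_w<_Uw$ that is captured by no member of $\mathcal Y$. Let $X$ be the set of all values of these functions, so $|X|\leq\cont$. Choose $Y\in\mathcal Y$ that captures every $x:I\to X$ captured by a member of $\mathcal Y_0$. Define $x^*:I\to X$ and $m:I\to V$ by
\begin{equation}
x^*(i)=\min(X\setminus Y(i)),\qquad m(i)=\min\{\beta\in V:\beta>x^*(i)\},
\end{equation}
where $x^*(i)=\min(X)$ if $X\subseteq Y(i)$. Since $Y$ captures none of the $x_w$, it does not capture $x^*$, and $x^*\leq_Ux_w<_Uw$ for all $w\in\mathcal B$. Hence $m\leq_Uw$ for all $w\in\mathcal B$. If $m$ were good, then $x^*$ would be captured by a member of $\mathcal Y_0$, and so by $Y$. Thus $m$ is a least bad function.

The product $\prod_{i\in I}m(i)$ has a pointwise cofinal subset $\mathcal X$ of size less than $\lambda$. Indeed, the coordinates of cofinality at most $\aleph_1$ contribute at most $\cont$ functions, and the others contribute fewer than $\lambda$ because $\lambda$ is $\aleph_1$-closed. Each $x\in\mathcal X$ is good and is itself captured by a slalom of singletons. Every function $<_Um$ is $\leq_U$ some $x\in\mathcal X$, so $m$ is good by the regularity of $\lambda$. This is a contradiction.
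\end{proof}

In particular, the constant function $\nu$ is good for each $U$. There are at most $2^{\cont}<\lambda$ choices of $U$, so one family $\mathcal Y^*$ of fewer than $\lambda$ slaloms works for all of them. Given $x:I\to\nu$, the sets $\{i:x(i)\in Y(i)\}$ for $Y\in\mathcal Y^*$, together with the sets $k\times\omega$, generate an ideal that meets every ultrafilter on $I$. So finitely many of these sets cover $I$.

For $Y\in\mathcal Y^*$ and regular $\tau\in(\nu_k,\nu_{k+1}]$, let
\begin{equation}
F_Y(\tau)=\sup\Bigl(\tau\cap\bigcup_{l<\omega}Y(k,l)\Bigr)+1<\tau.
\end{equation}
Let $\mathcal F$ be the set of pointwise maxima of finitely many $F_Y$. Suppose $D\subseteq(\nu_0,\nu)\cap\reg$ is countable and $g\in\prod D$. Choose $x$ so that $x(k,\cdot)$ lists $0$ and the values of $g$ on $(\nu_k,\nu_{k+1}]$. The preceding paragraph shows that some member of $\mathcal F$ dominates $g$ above some $\nu_k$.

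A single $k$ works for all $g$: otherwise, choose a counterexample $g_k$ for each $k$ and consider their pointwise supremum. For this $k$, the set $(\nu_k,\nu)\cap\reg$ is tame with respect to $\aleph_1$ and $\lambda$. Proposition~\ref{cover} completes the proof.
\end{proof}

We can now describe what a counterexample at a strong limit must look like.

\begin{theorem}
\label{strong}
Let $\mu$ be a strong limit cardinal of countable cofinality, and suppose $\pp(\mu)=^+2^\mu$ fails. Then:
\begin{enumerate}
\item $\mu$ is not $\theta$-shallow for any uncountable regular $\theta<\mu$, and
\item there is an increasing continuous sequence $\langle\nu_\alpha:\alpha<\mu^+\rangle$ of cardinals in $[\mu,\pp(\mu))$ such that $\nu_\alpha$ is deep whenever $\cf(\alpha)$ is uncountable.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\lambda$ be the least regular cardinal above all members of $\PP(\mu)$, so $\mu^+<\lambda\leq\pp(\mu)^+$. For every uncountable regular $\theta<\mu$, Lemma~\ref{width} gives $\lambda=\lambda_\theta(\mu)$, and so $\lambda$ is $\theta$-closed. Since $\mu$ is a strong limit, $2^\mu=\mu^{\aleph_0}=\cov(\mu,\mu,\aleph_1,2)$. If this cardinal were below $\lambda$, the argument following~(\ref{sandwich}) would give $\pp(\mu)=^+2^\mu$. Hence $\mu$ belongs to
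\begin{equation}
T:=\{\nu\in[\mu,\lambda):\nu\text{ is a cardinal, }\cf(\nu)=\aleph_0,\text{ and }\cov(\nu,\nu,\aleph_1,2)\geq\lambda\}.
\end{equation}
Part (1) follows from Theorem~\ref{main}, because $\cov(\mu,\mu,\aleph_1,2)\leq\cov(\mu,\mu,\theta,2)$.

\begin{claim}
\label{above}
Let $\nu\in[\mu,\lambda)$ be a cardinal, and suppose $T$ has no element above $\nu$. Then $\cov(\gamma,\nu^+,\theta,2)<\lambda$ for all cardinals $\gamma\in(\nu,\lambda)$ and all uncountable regular $\theta<\mu$.
\end{claim}
\begin{proof}
For $\theta=\aleph_1$ this is Lemma~\ref{least}. In general, take $\mathcal Q$ from Proposition~\ref{meeting}. By the case $\theta=\aleph_1$, there are fewer than $\lambda$ subfamilies of $\mathcal Q$, each of size at most $\nu$, such that every countable subfamily is contained in one of them. By Proposition~\ref{meeting}(1), their unions witness the claim.
\end{proof}

Claim~\ref{above} with $\theta=\cont^+$ and Lemma~\ref{stepup} show that $T$ has no largest element.

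Now let $\nu<\lambda$ be a limit point of $T$ with $\cf(\nu)<\mu$. We check that
\begin{equation}
\label{limit}
\cov(\nu,\nu,\cf(\nu)^+,2)\geq\lambda.
\end{equation}
Let $\mathcal P\subseteq[\nu]^{<\nu}$ have size less than $\lambda$. For each $\nu'\in T\cap\nu$ there is a countable subset of $\nu'$ that is contained in no member of $\mathcal P$ of size less than $\nu'$. The union of these sets, over a cofinal set of $\cf(\nu)$ many $\nu'$, is contained in no member of $\mathcal P$. This proves~(\ref{limit}). In particular, $\nu\in T$ if $\cf(\nu)=\aleph_0$.

\begin{claim}
If $\theta=\cf(\nu)$ is uncountable, then $\nu$ is deep and $T$ has an element above $\nu$.
\end{claim}
\begin{proof}
Proposition~\ref{meeting}(1), applied with $\theta^+$ in place of $\theta$, shows that $\pi(\nu)=\cov(\nu,\nu,\theta^+,\theta)<\lambda$. Next we have
\begin{equation}
\label{vertical}
\cov(\pi(\nu),\nu^+,\theta,2)\geq\lambda.
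\end{equation}
(This step follows the remark after Claim~1.1 of~\cite{430}.) Indeed, suppose a family $\mathcal Y$ of size less than $\lambda$ witnessed the opposite. By Lemma~\ref{filtration}, every subset of $\nu$ of size at most $\theta$ would be contained in $U^\nu_i(Y)$ for some $Y\in\mathcal Y$ and $i<\theta$, contradicting~(\ref{limit}).

By~(\ref{vertical}) and Claim~\ref{above}, $T$ has an element above $\nu$. By~(\ref{vertical}) and Lemma~\ref{least}, there is a cardinal $\mu'\in(\nu,\pi(\nu)]$ with $\cf(\mu')<\theta$ and $\cov(\mu',\mu',\theta,2)\geq\lambda$. Theorem~\ref{main} tells us that $\mu'$ is not $\theta$-shallow. So each $\Delta^\theta_n$ reflects at some point of $(\nu,\mu')$, and this interval lies in the block of $\nu$. Thus $\nu\in\Delta^\theta_{n+1}$ for every $n$.
\end{proof}

Finally, let $\nu_0=\mu$, let $\nu_{\alpha+1}$ be the least element of $T$ above $\nu_\alpha$, and take suprema at limit stages. A limit ordinal below $\mu^+$ has cofinality less than $\mu$, and $\lambda>\mu^+$ is regular, so the recursion continues for all $\alpha<\mu^+$. We have $\nu_\alpha<\nu_{\alpha+1}<\lambda\leq\pp(\mu)^+$, and the last claim gives (2).
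\end{proof}

Part (2) involves no uniform bound on depth. For instance, $\pp(\mu)=^+2^\mu$ holds if each cardinal of cofinality $\aleph_1$ between $\mu$ and $\pp(\mu)$ lies outside some $\Delta^{\aleph_1}_n$, where $n$ may depend on the cardinal.

\section{Questions}

The induction in Theorem~\ref{main} stops at $\omega$ for a specific reason. Theorem~\ref{localize} may hand us countably many blocks whose depths are finite but unbounded. We can show that each block is tame, but not that their union is.

\begin{question}
Suppose $\lambda$ is regular and $\aleph_1$-closed. With $\theta=\aleph_1$, is a countable union of tame sets always tame?
\end{question}

A positive answer would settle Question~\ref{mainq} for all $\aleph_1$-closed $\mu$. Indeed, Theorem~\ref{localize} is not even needed then: the least $\gamma<\lambda$ for which $(\aleph_1,\gamma)\cap\reg$ fails to be tame would have to have countable cofinality, and so could not exist.

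In the other direction, Theorem~\ref{strong} identifies a configuration that must be forced before a counterexample at a strong limit can be. We do not know the status of even its simplest instance.

\begin{question}
Is it consistent that there is a deep cardinal?
\end{question}

Finally, our methods do not touch the other compactness problem raised in~\cite{compact}, which is of interest only when $\mu$ is not $\theta$-closed.

\begin{question}
Suppose $\aleph_0<\sigma\leq\cf(\mu)<\theta<\mu$ with $\sigma$ and $\theta$ regular. Must a weakly inaccessible value of $\pp_{\Gamma(\theta,\sigma)}(\mu)$ be attained?
\end{question}

\end{document}
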